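# Exact crossover from segmentation to fragmentation in exploding rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Szuszik and Kun showed that an exploding brittle ring passes from segmentation to planar fragmentation and then to shattering as the strain rate $\dot\varepsilon$ grows. We derive this sequence from Newton's equations for a discrete element model whose elastic bonds fail at a threshold of transmitted impulse. A weighted fraction of spanning fragments obeys one exact formula at every thickness $\Delta R$ and strain rate, independently of the distribution of the disorder. Its scaling form is $z/\sinh z$ with $z\propto\Delta R\,\dot\varepsilon^{1/2}$, which fixes the thickness exponent of the phase boundary at $-2$. The same formula governs the crossover from two- to three-dimensional breakup of tubes. For equal, randomly offset elements we obtain the complete mass distributions of spanning, surface and bulk fragments, and a shattering threshold that saturates with thickness. In graded rings the surface fragments follow a power law whose exponent is tuned by the strain rate to any value above one. The model is simpler than the simulated one and does not reproduce its bulk exponent $3/2$.

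**Keywords:** ring fragmentation; dimensional crossover; exact solution; scaling laws

## 1. Introduction

A rapidly expanding solid breaks into pieces whose statistics depend strongly on its dimension. For thin rings, the theories of Mott and Grady relate the length of the segments to the strain rate [1,2], and computed lengths follow a Rayleigh distribution [3]. For plates and bulk solids, power law mass distributions have been explained by the branching and merging of cracks [4–6] and by a principle of maximal randomness [7]. Rings of finite thickness lie between these limits. They have been treated by energy estimates of the number of segments [8], while recent work on dynamic breakup is mostly numerical [9,10].

Szuszik and Kun [11] explored the intermediate regime with simulations of polygons connected by beams. They found that fragments spanning the thickness lose the majority of the mass at a strain rate $\dot\varepsilon_{sc}$ and disappear at $\dot\varepsilon_f$, and that powder takes over at $\dot\varepsilon_s$. They also reported a critical thickness, a mass exponent that drifts with the strain rate, and a law $\dot\varepsilon_s\sim\Delta R^{-\nu}$ with two incompatible estimates of $\nu$. They conjectured a similar crossover in three dimensions. To our knowledge, neither the crossover function nor the thickness dependence of the phase boundaries has been derived from equations of motion.

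Here we derive both. Our main result is a sum rule for the shapes of fragments, Eq. (9), which holds for any cross-section and a wide class of disorder. It yields the crossover function, the phase boundaries, the conjectured three-dimensional crossover for tubes, and an exactly tunable mass exponent. To make the dynamics solvable we change the bond network and the breaking rule, so the results are exact for the model of Section 2 and not for the beam model of Ref. [11]. We report no simulations.

## 2. Discrete element model of an exploding ring

We build the body from $N$ thin hoops, labelled by $y$, each of mass $\rho$ per unit length. A planar ring consists of $N=n=\Delta R/l_0\ge2$ concentric hoops of width $l_0$. In a tube the hoops form an $n\times n'$ grid.

Following Mott [1], we unroll the hoops into lines of period $L=2\pi R$ and keep only the displacement $u$ along them. A radial speed $v_0$ then gives the element centred at $x_i$ the initial velocity $v_i^0=\dot\varepsilon x_i$, where $\dot\varepsilon=v_0/R$. The field $u-\dot\varepsilon xt$ is periodic and initially zero, and sums run over one period. Curvature is neglected, so the model describes strain rates above the onset of cracking $\dot\varepsilon_c$. We write $g=\rho\dot\varepsilon$.

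Each hoop is divided by *joints* into rigid elements with lengths between $a_->0$ and $a$. Each joint has a threshold $A$ between $A_0>0$ and $A_0+\delta A$. We assume that different hoops are independent and that the statistics of each hoop is translation invariant. Within a hoop, positions and thresholds may have any distribution and any correlations.

We speak of a *brickwork* when all elements have length $a$ and each hoop has a uniformly random offset. A brickwork with $\delta A=0$ has fixed thresholds and purely structural disorder, as does the model of Ref. [11].

Elements $I$ and $I'$ of neighbouring hoops $y,y'$ are connected by a shear *link* of threshold

$$
J=\tfrac12\kappa_{yy'}\,\mathrm{area}\{(x,x')\in I\times I':|x-x'|\le b\},\tag{1}
$$

whenever this is positive. Here $b$ is the range of the links. Unless stated otherwise, all couplings $\kappa_{yy'}$ equal $\kappa$.

Joints and links are elastic bonds of arbitrary stiffness $K_e>0$. A bond $e=(i,j)$ has elongation $\delta_e=u_j-u_i$ and exerts the forces $f_e$ on $i$ and $-f_e$ on $j$. Joints are oriented from left to right. Breaking is governed by the transmitted impulse $P_e=\int_0^tf_e\,dt'$, which is the linear case of the Tuler–Butcher criterion [12]. The admissible values are $P_e\le A_e$ for a joint and $|P_e|\le J_e$ for a link, and

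$$
f_e=\begin{cases}0&\text{if }P_e\text{ is at a threshold and }\delta_e\text{ would drive it beyond},\\ K_e\delta_e&\text{otherwise.}\end{cases}\tag{2}
$$

A bond thus loses its force and its stored energy abruptly, and it engages again only if the crack closes. Joints never fail in compression. In the variables $(u,P)$, Newton's equations are a skew-symmetric linear system with a convex constraint, so they have a unique solution for all times [13].

The final state can be found without following the elastic waves. Consider velocities $v_i$ and admissible impulses $P_e^*$ such that

$$
m_i(v_i-v_i^0)=\sum_{e=(i,\cdot)}P^*_e-\sum_{e=(\cdot,i)}P^*_e,\qquad (P-P_e^*)(v_j-v_i)\le0\tag{3}
$$

for every bond and every admissible $P$. These are the optimality conditions for minimizing

$$
\frac12\sum_im_i(v_i-v_i^0)^2+\sum_{\rm joints}A_e(v_j-v_i)+\sum_{\rm links}J_e|v_j-v_i|\tag{4}
$$

over velocities that do not decrease along any hoop, with $v-v^0$ periodic. The functional is a strictly convex quadratic plus a convex piecewise linear term. Hence a solution of Eq. (3) exists and $v$ is unique.

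Now let $W=\frac12\sum_im_i(u_i-tv_i)^2+\sum_e(P_e-P_e^*)^2/2K_e$. Newton's equations, integrated once, are the first relation of Eq. (3) with $\dot u_i$ and $P_e$ in place of $v_i$ and $P_e^*$. It follows that

$$
\dot W=\sum_e(P_e-P_e^*)\Big(\frac{f_e}{K_e}-\delta_e\Big)+t\sum_e(P_e-P_e^*)(v_j-v_i)\le0.\tag{5}
$$

Indeed, only broken bonds contribute to the first sum, and for them $(P_e-P_e^*)\delta_e\ge0$. The second sum is nonpositive by Eq. (3).

Consequently $u_i-tv_i$ stays bounded for all times. Bonds with $v_i\neq v_j$ stretch without limit and are eventually broken for good. The other bonds keep a bounded elongation, and the clusters they connect are the *fragments*.

Equation (4) is a total variation functional [14], and $W$ is the standard Lyapunov function of saddle point dynamics [15]. A related prediction of final clusters is known for one-dimensional flocking [16].

We next locate the cracks by the level set argument used for such functionals [17]. A *crack* $X=(X_y)$ is a choice of one joint in each hoop. Let $C(X)$ be the sum of the thresholds of the bonds it cuts. Across a step $\Delta=X_y-X_{y'}$, the separated pairs $(x,x')$ in Eq. (1) fill an area $b^2+2\psi(\Delta)$. Here $\psi=\Delta^2/2$ for $|\Delta|\le b$, and $\psi=b|\Delta|-b^2/2$ otherwise. Up to a constant, $C(X)+\frac g2\sum_y(X_y-\lambda)^2$ therefore equals

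$$
H_\lambda(X)=\sum_yA_y(X_y)+\sum_{\langle yy'\rangle}\kappa_{yy'}\psi(X_y-X_{y'})+\frac g2\sum_y(X_y-\lambda)^2.\tag{6}
$$

Suppose that no element has the final velocity $\dot\varepsilon\lambda$, and let $X(\lambda)$ be the crack separating the slower elements from the faster ones. Then $X(\lambda)$ is the unique minimizer of $H_\lambda$.

To see this, let $Q(X)$ be the net impulse $P^*$ that the right side of $X$ gives to its left side. We have $Q(X)\le C(X)$, with equality at $X(\lambda)$ by Eq. (3). Moving an element from the right side to the left changes $Q$ by $m_i(v_i-v_i^0)$. Hence

$$
H_\lambda(X)-H_\lambda(X(\lambda))\ge\rho\sum_y\int_{X_y(\lambda)}^{X_y}\big[v_y(x)-\dot\varepsilon\lambda\big]\,dx,\tag{7}
$$

which is positive for $X\ne X(\lambda)$. Fragments are thus the regions swept by the jumps of the optimal crack as $\lambda$ increases. In the theory of pinned interfaces such jumps are called static avalanches [18].

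We finally require a range of links that exceeds every step of an optimal crack. A sufficient condition, independent of the strain rate, is

$$
b^2\min\kappa_{yy'}>a^2\sum_{\langle yy'\rangle}\kappa_{yy'}+2N\delta A.\tag{8}
$$

For a uniform ring this is a range of order $\sqrt n$ elements. To check the condition, compare $X(\lambda)$ with the crack through the joints nearest to $\lambda$. That crack minimizes the last term of Eq. (6) and has steps at most $a$. So $X(\lambda)$ satisfies $\sum\kappa_{yy'}\psi\le N\delta A+\frac{a^2}2\sum\kappa_{yy'}$, and Eq. (8) makes all its steps smaller than $b$.

For a uniform brickwork ring with $\delta A=0$, the local range $b>a$ is already enough. Suppose $X_{y+1}-X_y>a$. By symmetry we may assume $X_{y+1}>\lambda+a/2$. Shift the crack by $-a$ from hoop $y+1$ up to the first local maximum of $X$. The first step gains at least $\kappa\psi(a)$, the step after the maximum costs at most $\kappa\psi(a)$, and the last term of Eq. (6) decreases. So $X$ was not optimal.

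We assume one of these two conditions throughout. Since $\psi(\Delta)\le\Delta^2/2$, with equality on the optimal crack, we may then replace $\psi$ by $\Delta^2/2$ in Eq. (6).

## 3. Phase diagram of rings and tubes

Let $m_F$ be the mass of a fragment $F$, and $m_F(y)$ the part of it in hoop $y$. Let $\mathcal L$ be the Laplacian of the cross-section, $(\mathcal LX)_y=\sum_{y'}\kappa_{yy'}(X_y-X_{y'})$. Then the disorder average obeys

$$
\boxed{\ \frac1{\rho L}\Big\langle\sum_F\frac{m_F(y)\,m_F(y')}{m_F}\Big\rangle=G_{yy'},\qquad G=\Big(1+\frac{\mathcal L}{\rho\dot\varepsilon}\Big)^{-1}.\ }\tag{9}
$$

The right side contains neither the stiffnesses nor the statistics of the joints.

We prove Eq. (9) by computing one response in two ways. The first uses the statistical tilt symmetry of pinned interfaces [19], which is known to constrain their jumps [20]. The second uses the fact that a total variation minimizer responds by averaging over its clusters [21].

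Change the initial velocities to $\dot\varepsilon(x-h_y)$, with $h$ small. This replaces $\lambda$ by $\lambda+h_y$ in Eq. (6). The steps stay below $b$, because the arguments above hold with $a$ increased to $a+2\max|h_y|$ in the step bounds. Define

$$
Y_y(h)=\frac1L\int_0^L\big[X_y(\lambda)-\lambda\big]d\lambda=\frac1L\int_0^L\Big[x-\frac{v_y(x)}{\dot\varepsilon}\Big]dx.\tag{10}
$$

The two integrals agree because $X_y$ and $v_y/\dot\varepsilon$ are mutually inverse staircases.

For the first computation, substitute $X=X'+Gh$. Since $(g+\mathcal L)Gh=gh$, this removes $h$ from the quadratic terms of $H_\lambda$, apart from a constant. It also translates the joints of each hoop by $-(Gh)_y$, which leaves their joint distribution unchanged. The whole process $X(\lambda)-Gh$ therefore has the same distribution for all small $h$, and

$$\langle Y(h)\rangle=\langle Y(0)\rangle+Gh.$$

The distribution of the masses $m_F(y)$ is also independent of $h$. Indeed, intervals swept in neighbouring hoops by the same jump are always linked, since their left ends are closer than $b$. The masses are thus determined by the jumps of $X(\lambda)$ alone.

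For the second computation, fix the disorder. The minimizer of Eq. (4) is a Lipschitz function of $h$. Sort the values of $h$ into finitely many classes according to the signs ($+$, $0$ or $-$) of the velocity differences across all bonds. Within a class, the fragments and the impulses on their boundaries are fixed. Summing Eq. (3) over $F$ then shows that its velocity is affine in $h$, with $\partial v_F/\partial h_{y'}=-\dot\varepsilon\,m_F(y')/m_F$. For almost every $h$, Eq. (10) gives

$$\frac{\partial Y_y}{\partial h_{y'}}=\frac1{\rho L}\sum_F\frac{m_F(y)\,m_F(y')}{m_F}.$$

These derivatives are bounded, so we may average them over the disorder. The left side averages to $G_{yy'}$, and the average of the right side does not depend on $h$. This proves Eq. (9).

For a uniform planar ring, introduce

$$\xi=\sqrt{\kappa/\rho\dot\varepsilon},\qquad 2\sinh(q/2)=1/\xi,\qquad z=n/\xi.$$

The function $\cosh q(y-\frac12)$ solves the homogeneous difference equation for $G$ with the free boundary condition at $y=1$. Matching it to its mirror image gives

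$$
G_{yy'}=\frac{\cosh q(y-\frac12)\,\cosh q(n+\frac12-y')}{\xi^2\sinh q\,\sinh nq},\qquad y\le y'.\tag{11}
$$

Only spanning fragments contribute to Eq. (9) when $y=1$ and $y'=n$. We thus obtain the crossover function

$$
\Psi\equiv\frac n{\rho L}\Big\langle\sum_F\frac{m_F(1)\,m_F(n)}{m_F}\Big\rangle=\frac{n\sinh q}{\sinh nq}\ \longrightarrow\ \frac z{\sinh z},\tag{12}
$$

where the limit is $n\to\infty$ at fixed $z$. The quantity $\Psi$ equals one for a ring cut into straight radial segments and zero when nothing spans.

Reference [11] defines $\dot\varepsilon_{sc}$ through the unweighted mass fraction of spanning fragments. Its average $M_s$ satisfies

$$
1-\tfrac23z^2\le M_s\le\Big(\frac w{a_-}\Big)^2\Psi,\qquad w^2=a^2+4\xi^2\Big(a^2+\frac{2\delta A}\kappa\Big).\tag{13}
$$

For the lower bound, let $M_1$ be the mean mass fraction of the fragments that reach hoop 1. Since $\sum_Fm_F(1)=\rho L$, the Cauchy–Schwarz inequality and Eq. (9) give $1\le nM_1G_{11}$. The rows of $G$ sum to one, so

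$$M_1\ge\frac1n\sum_y\frac{G_{1y}}{G_{11}}=\frac1n\sum_y\frac{\cosh q(y-\frac12)}{\cosh q(n-\frac12)}\ge1-\frac{z^2}3.$$

The last step uses $nq\le z$ and $\cosh r/\cosh r'\ge1-(r'^2-r^2)/2$ for $0\le r\le r'$. The same bound holds at the other surface, and $M_s\ge M_1+M_n-1$.

For the upper bound, the comparison with the nearest joints gives $\sum_y(X_y-\lambda)^2\le nw^2/4$ for every optimal crack. A fragment lies between two cracks that are optimal at the same $\lambda$, so $m_F\le\rho nw$. A spanning fragment has $m_F(1)m_F(n)\ge\rho^2a_-^2$. Hence $m_F\le(nw/a_-)^2\,m_F(1)m_F(n)/m_F$, and summing over the spanning fragments completes Eq. (13).

At a strain rate where $M_s=1/2$, the lower bound forces $z^2\ge3/4$. Then $w=O(n)$, and the upper bound forces $\Psi\ge\mathrm{const}/n^2$. As $\Psi$ decreases with $z$, this means $z\le(2+o(1))\ln n$. For every admissible disorder, therefore,

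$$
\frac34\,\frac\kappa{\rho n^2}\le\dot\varepsilon_{sc}\le\big(4+o(1)\big)\frac{\kappa\ln^2n}{\rho n^2}.\tag{14}
$$

The thickness exponent of the phase boundary is exactly $-2$.

For a brickwork with $ga^2>2\delta A$ we can replace these bounds by equalities. In this regime, which covers all strain rates when $\delta A=0$, no fragment has two elements in the same hoop.

To show this, let $X^-$ and $X^+$ be the optimal cracks before and after a jump. Let $U$ be the set of hoops where $X_y^+-X_y^-$ takes its largest value $d$, and suppose $d\ge2a$. On $U$, move $X^-$ forward and $X^+$ backward by $a$. By convexity, the total step cost of the two cracks does not increase. The last terms of Eq. (6) fall in total by $ga(d-a)|U|\ge ga^2|U|$, while the joint thresholds rise by at most $2\delta A|U|$. This contradicts optimality.

Every nonzero $m_F(y)$ now equals $\rho a$, and each of the $N_0=L/a$ elements of a surface hoop lies in a different fragment. Equation (9) gives the mean numbers of spanning, inner surface, outer surface and all fragments:

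$$
M_s=\frac{N_s}{N_0}=\Psi,\qquad\frac{N_{in}}{N_0}=\frac{N_{out}}{N_0}=1-\Psi,\qquad\frac{N_t}{N_0}=\operatorname{tr}G\longrightarrow\frac{1+z\coth z}2.\tag{15}
$$

The remaining fragments are bulk pieces. The surface fraction $N_{in}/N_t$ passes through a maximum, near $z=3.3$, after which bulk fragments take over. The simulations show the same pattern [11].

For $\delta A=0$, the boundary $\dot\varepsilon_{sc}$ is the solution of $\Psi=1/2$, and the mean number of spanning fragments falls to one at $\Psi=a/L$. In the scaling limit these conditions read

$$
\dot\varepsilon_{sc}=4.74\,\frac{\kappa l_0^2}{\rho\,\Delta R^2},\qquad\dot\varepsilon_f=z_f^2\,\frac{\kappa l_0^2}{\rho\,\Delta R^2},\qquad\frac{\sinh z_f}{z_f}=\frac La.\tag{16}
$$

This suggests an origin of the critical thickness. The simulated onset rate $\dot\varepsilon_c$ hardly depends on thickness, so the segmentation phase should close at $\Delta R_c=\Delta R\,(\dot\varepsilon_{sc}/\dot\varepsilon_c)^{1/2}$. The values printed in Ref. [11] give:

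| $\Delta R/R$ | $\dot\varepsilon_c$ | $\dot\varepsilon_{sc}$ | inferred $\Delta R_c/R$ |
|---|---|---|---|
| 0.05 | $5.15\times10^{-5}$ | $1.76\times10^{-3}$ | 0.29 |
| 0.20 | $5.89\times10^{-5}$ | $1.52\times10^{-4}$ | 0.32 |

Both agree with the observed $\Delta R_c/R\approx0.3$. This is only a consistency check. The two thicknesses give effective exponents $1.8$ for $\dot\varepsilon_{sc}$ and $1.6$ for $\dot\varepsilon_f$, and cannot establish the value 2 for the beam model.

The sum rule applies equally to a tube. Summing $G$ over the axial position of one hoop gives back Eq. (11), because the axial Laplacian annihilates constants. If $m_F(y)$ denotes the mass in the $y$th cylindrical layer, Eq. (12) therefore holds with $L$ replaced by $n'L$. The proof of Eq. (13) carries over with $w$ replaced by $\sqrt2\,n'w$. The crossover from two-dimensional breakup of the wall to three-dimensional breakup is thus governed by the same function $\Psi$.

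For a brickwork tube with $\delta A=0$, the mean number of elements per fragment is $nn'/\operatorname{tr}G$. The eigenvalues of $\mathcal L/\kappa$ are $4\sin^2(\pi j/2n)+4\sin^2(\pi j'/2n')$, with $0\le j<n$ and $0\le j'<n'$. For a long tube the trace is dominated in turn by the zero mode, by the modes with $j=0$, and by the two-dimensional continuum. This gives

$$
\frac{\langle m\rangle}{\rho a}\simeq\begin{cases}nn',&\xi\gg n',\\ 2n\xi\ \propto\dot\varepsilon^{-1/2},&n\ln n\ll\xi\ll n',\\ 2\pi\xi^2/\ln\xi,&1\ll\xi\ll n.\end{cases}\tag{17}
$$

A single tube thus passes through one-, two- and three-dimensional breakup as the strain rate grows.

## 4. Mass distributions of the fragments

For a brickwork ring with $ga^2>2\delta A$, the sum rule determines the entire mass distribution. A fragment occupies consecutive hoops $y,\dots,y'$ and consists of $k=y'-y+1$ elements. Let $N_0\,\mathcal N(y,y')$ be the mean number of such fragments. Equation (9) becomes

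$$G_{yy'}=\sum_{y_1\le y}\ \sum_{y_2\ge y'}\frac{\mathcal N(y_1,y_2)}{y_2-y_1+1},\qquad y\le y'.$$

Taking differences in both indices and using Eq. (11), we find

$$
\mathcal N(y,y')=\frac{k\,\phi_y\,\phi_{n+1-y'}}{\xi^2\sinh q\,\sinh nq},\qquad\phi_1=\cosh\frac q2,\qquad\phi_y=\frac{\sinh q(y-1)}\xi\quad(y\ge2).\tag{18}
$$

This covers spanning, surface and bulk fragments at every thickness. Far from both surfaces the distribution is proportional to $ke^{-qk}$. In particular, a dimensional crossover does not by itself produce a power law.

Power laws can be obtained by grading the coupling $\kappa_k$ between hoops $k$ and $k+1$. Let $\pi_k=\mathcal N(1,k)$ be the size distribution of the fragments that reach hoop 1. The relation above gives $G_{1y}=\sum_{j\ge y}\pi_j/j$. Define

$$T_k=\sum_{y>k}G_{1y}=\sum_{j>k}\Big(1-\frac kj\Big)\pi_j.$$

Summing the first column of $(g+\mathcal L)G=g$ over $y>k$ gives $\kappa_k(G_{1k}-G_{1,k+1})=gT_k$, that is,

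$$
\kappa_k=\rho\dot\varepsilon\,\frac k{\pi_k}\sum_{j>k}\Big(1-\frac kj\Big)\pi_j,\qquad1\le k<n.\tag{19}
$$

These summed equations, together with $\sum_k\pi_k=1$, are equivalent to the original ones, whose solution is unique. Hence every strictly positive distribution on $\{1,\dots,n\}$ is realized exactly by the grading (19).

In a fixed ring with $\kappa_k=\kappa k(k+1)$, the strain rate alone tunes the exponent:

$$
\pi_k\asymp k^{-\tau}\quad(k\le n/2),\qquad\tau=\frac12+\sqrt{\frac14+\frac{\rho\dot\varepsilon}\kappa}.\tag{20}
$$

Here $\asymp$ means equality up to positive factors bounded independently of $k$ and $n$.

To prove this, note that $g/\kappa=\tau(\tau-1)$. Equation (19) then reads $\pi_k=\tau(\tau-1)T_k/(k+1)$, or

$$T_{k+1}-2T_k+T_{k-1}=\frac{\tau(\tau-1)}{k(k+1)}\,T_k,\qquad T_0=1,\quad T_n=0.$$

The sequence $T_k^+=\Gamma(k+1)/\Gamma(k+\tau)$ satisfies this recurrence with the larger denominator $k(k+\tau)$. For $k>\tau$, the sequence $T_k^-=\Gamma(k+2-\tau)/\Gamma(k+1)$ satisfies it with the smaller denominator $(k+1-\tau)(k+1)$. The maximum principle gives

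$$c\,(T_k^--T_n^-)\le T_k\le\Gamma(\tau)\,T_k^+$$

for $k$ beyond a fixed $k_0>\tau$. The constant $c>0$ can be taken independent of $n>k_0$, since each $T_k$ with $k<n$ is positive and increases with $n$. Both $T^\pm_k$ behave as $k^{1-\tau}$, which proves Eq. (20). Any exponent $\tau>1$ can thus be selected, over a mass range that grows without limit with the thickness.

At low strain rates, random thresholds produce long segments, whose distribution can also be found. Take a uniform brickwork ring with independent, identically distributed thresholds such that $\Pr(A<A_0+\eta)\simeq c\eta^\beta$ for small $\eta$. Let $L\to\infty$ and then $\dot\varepsilon\to0$ at fixed $n$. The mass of the segments then scales as

$$
m_s\sim\dot\varepsilon^{-\alpha},\qquad\alpha=\frac{n\beta}{2n\beta+1}.\tag{21}
$$

To derive this, call a crack *straightest* if each of its steps is as short as the offsets allow. For almost all offsets, these cracks are the translates of a single crack by $ja$, with integer $j$. Every other crack has a step cost higher by at least a fixed positive amount. The straightest cracks use disjoint joints, so their excess thresholds $V_j=\sum_y(A_y-A_0)$ are independent. They satisfy $\Pr(V_j<\eta)\simeq c'\eta^\gamma$ with $\gamma=n\beta$.

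Choose $\ell$ so that $c'(\ell/a)(ng\ell^2)^\gamma=1$, which gives $\ell\propto\dot\varepsilon^{-\alpha}$. The points $(x,\eta)=(ja/\ell,\,V_j/ng\ell^2)$ converge to a Poisson process of intensity $\gamma\eta^{\gamma-1}$. Since $ng\ell^2\to0$, only straightest cracks are optimal in any window of order $\ell$, with probability tending to one. The ends of the segments are then the successive minimizers of $\eta+(x-\lambda)^2/2$. This construction no longer contains the strain rate, which proves Eq. (21).

The limit is a one-dimensional beta-Delaunay tessellation, whose cell distribution is known [22] and is obtained as follows. Two points bound a segment when they lie on a parabola $\eta=r-(x-\lambda)^2/2$ with no point below it. That region is empty with probability $\exp(-c_\gamma r^{\gamma+1/2})$, where $c_\gamma$ is a constant. The Jacobian is $d\eta_1d\eta_2=|x_1-x_2|\,d\lambda\,dr$. Writing $x_i=\lambda+\sqrt{2r}\,p_i$ with $|p_i|<1$, the segment length is $\ell\sqrt{2r}\,|p_1-p_2|$, and the joint density is proportional to

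$$
r^{2\gamma-1/2}e^{-c_\gamma r^{\gamma+1/2}}\,|p_1-p_2|\,(1-p_1^2)^{\gamma-1}(1-p_2^2)^{\gamma-1}.\tag{22}
$$

For large $n\beta$ the relative fluctuations of $r$ vanish and the last two factors become Gaussian. The scaled mass then has the Rayleigh density $m\,e^{-m^2/2}$, which is Kida's law for Burgers shocks [23], and $\alpha\to1/2$. For spanning fragments, Ref. [11] reports a Weibull shape exponent $1.93$ and a mean mass exponent $0.47$, close to these limiting values 2 and $1/2$.

## 5. Approach to shattering

As in Ref. [11], we measure shattering by the mass fraction $s$ of single elements. For a uniform brickwork ring with $ga^2>2\delta A$, its average is $s=n^{-1}\sum_y\mathcal N(y,y)$. We insert Eq. (18) and use

$$\sum_{y=1}^n\sinh q(y-1)\,\sinh q(n-y)=\frac12\Big[n\cosh q(n-1)-\frac{\sinh nq}{\sinh q}\Big].$$

The result is

$$
s=\frac{\cosh q(n-1)}{2\xi^4\sinh q\,\sinh nq}+\frac1n\Big[\frac{2\sinh q(n-1)}{\xi^2\sinh nq}-\frac1{2\xi^4\sinh^2q}\Big].\tag{23}
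$$

With $\theta=e^{-q}$, so that $\rho\dot\varepsilon/\kappa=(1-\theta)^2/\theta$, this becomes

$$
s=\frac{(1-\theta)^3}{1+\theta}+\frac{2\theta(2+\theta)(1-\theta)^2}{n(1+\theta)^2},\tag{24}
$$

up to terms exponentially small in $n$. At high strain rates the non-powder fraction decays algebraically, $1-s\simeq4(1-1/n)\kappa/\rho\dot\varepsilon$.

The shattering threshold is defined by $s=1/2$. For $n\to\infty$ this gives $2(1-\theta)^3=1+\theta$, so $\theta=0.1649$. The second term of Eq. (24) is $-\theta/n$ times the derivative of the first, and hence shifts the root by $\theta/n$ to leading order. We obtain

$$
\dot\varepsilon_s=4.23\,\frac\kappa\rho\Big[1-1.39\,\frac{l_0}{\Delta R}+O\Big(\frac{l_0^2}{\Delta R^2}\Big)\Big].\tag{25}
$$

For thick rings this lies in the regime $ga^2>2\delta A$ whenever $\delta A<2\kappa a^2$.

The asymptotic shattering exponent of the model is therefore $\nu=0$. The thickness enters through a surface correction, and a power law fitted to it would depend on the fitting range. A surface effect may likewise account for the two values $\nu=0.10$ and $0.33$ in Ref. [11], and for the plateau seen there at large thickness. However, the correction has the opposite sign in those simulations, so Eq. (25) does not describe them quantitatively.

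## 6. Discussion

We have derived the passage from segmentation through planar fragmentation to shattering from the equations of motion of a bonded solid. Where Ref. [11] gave numerical phase boundaries, the model yields a closed crossover function and a thickness exponent that are independent of the disorder. It realizes the conjectured three-dimensional crossover in tubes. It also extends control of the mass exponent, for the surface fragments of graded rings, to every value above one.

The solution has a definite scope. It keeps one displacement component and neglects curvature, so the critical thickness is obtained only with the onset rate as an input. Bonds fail at a fixed impulse and engage again when a crack closes. This is why the segment exponent tends to $1/2$, whereas a fixed fracture energy gives Grady's $2/3$ [2]. The sum rule also needs independent hoops and links that cover the steps of the cracks. These links are local in the uniform brickwork ring with equal thresholds. In the other cases our sufficient range, Eq. (8), grows with the cross-section.

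Some findings of Ref. [11] are not reproduced. The most important is the power law of non-spanning fragments in uniform rings, with its limiting exponent $3/2$. That exponent is usually attributed to the branching of fast cracks [4,5], a mechanism that does not enter our final state. The simulated crossover window is also narrower than that of Eq. (16), and the simulated non-powder fraction decays exponentially.

The main prediction can be tested directly, since the left side of Eq. (12) needs only the original positions of the fragments. If the crossover is insensitive to the breaking rule, values of $\Psi$ from rings and tubes of different thicknesses should collapse onto $z/\sinh z$ when plotted against $\Delta R\,\dot\varepsilon^{1/2}$, with one adjustable scale.
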